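\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\conf}{\mathrm{Conf}_n^\times(\mathbb{P}^{m-1})}
\newcommand{\tri}{\mathrm{A}_{m-1}\boxtimes\mathrm{A}_{n-m-1}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bv}{\mathbf{v}}

\title{Donaldson-Thomas Transformation of Grassmannian via Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

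\begin{document}

\begin{abstract}
Weng proved that the cluster Poisson variety $\mathcal{X}_{\tri}$ has a cluster Donaldson-Thomas transformation, and that on configurations of $n$ points in $\mathbb{P}^{m-1}$ it replaces the points by the hyperplanes through $m-1$ consecutive points.

We give a short proof that uses only linear algebra and the definition of mutation. The cluster coordinates we work with are Volkov's cross-ratios, which solve the $Y$-system. Because a cross-ratio of subspaces equals the cross-ratio of their annihilators, the hyperplane map advances the $Y$-system by $m$ steps and reflects it. During these steps the leading terms obey a one-dimensional wave equation, whose explicit solution gives the Donaldson-Thomas condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} encoded the Donaldson-Thomas invariants of a quiver $Q$ with generic potential in a formal automorphism of the cluster Poisson variety $\mathcal{X}_Q$. Keller \cite{Kel} and Goncharov and Shen \cite{GS} showed how to recognize this automorphism among cluster transformations by its leading terms. Weng \cite{Wen} determined it for the quivers of Grassmannians. The purpose of this paper is to give an elementary proof of Weng's theorem.

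\subsection{Main Result}

Throughout, $1<m<n-1$ and $V=\mathbb{C}^m$. A point of $\conf$ is a $\PGL(V)$-orbit of $n$-periodic sequences $(l_a)_{a\in\mathbb{Z}}$ of lines in $V$ in which any $m$ consecutive lines span $V$. Write $h_{[a,a+m-2]}\subset V^*$ for the annihilator of $l_a+\dots+l_{a+m-2}$. All isomorphisms $V^*\cong V$ induce the same identification of orbits, so we may define the \emph{hyperplane map} and the \emph{rotation} by
\begin{equation}\label{H}
H[l_1,\dots,l_n]=\left[h_{[2,m]},h_{[3,m+1]},\dots,h_{[n+1,n+m-1]}\right],\qquad
\rho[l_1,\dots,l_n]=[l_2,\dots,l_n,l_1].
\end{equation}

Put $k=n-m$ and $I=\{1,\dots,m-1\}\times\{1,\dots,k-1\}$. The quiver $\tri$ has vertex set $I$ and arrows
\[
(i+1,j)\to(i,j),\qquad (i,j+1)\to(i,j),\qquad (i,j)\to(i+1,j+1).
\]

\begin{thm}[Weng]\label{main}
The map $H$ is an automorphism of $\conf$, and $H^2=\rho^m$. The variety $\mathcal{X}_{\tri}$ has a cluster Donaldson-Thomas transformation $\dt$, and there is a birational equivalence $\psi$ that makes the following square commute.
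\[
\xymatrix{\conf \ar[r]^{H}\ar@{-->}[d]_\psi & \conf \ar@{-->}[d]^\psi\\
\mathcal{X}_{\tri}\ar[r]_{\dt} & \mathcal{X}_{\tri}}
\]
\end{thm}

The map $H$ in \eqref{H} is the composition $\iota\circ\Xi\circ\iota$ by which $H$ is defined in \cite[Section 5.4]{Wen}. The explicit formula printed in the arXiv text of \cite{Wen} differs from that composition by a rotation; Remark \ref{indices} treats both. Weng's second version $\DT$ of the transformation is obtained in Corollary \ref{DT}. The periodicity statement of \cite{Wen} is immediate from $H^2=\rho^m$.

\begin{cor}
The order of $\dt$ divides $2n/\gcd(m,n)$.
\end{cor}

\subsection{Earlier Proofs}

The theorem and its close relatives have been approached in several ways:
\begin{itemize}
\item Weng \cite{Wen} uses bipartite graphs on a disk, Thurston's theorem on triple diagrams, perfect orientations and boundary measurements.
\item Marsh and Scott \cite{MS} realize the twist of the Grassmannian, which lifts $H^{-1}$, by a maximal green sequence, up to frozen variables. They use the cluster structure given by Postnikov diagrams, and compute twisted minors with Turnbull's identity. Of the earlier arguments, this is the closest to ours.
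\item Shen and Weng \cite{SW} treat double Bott-Samelson cells by reflection maps, and Casals, Le, Sherman-Bennett and Weng \cite{CLSW} treat all positroid varieties by weaves.
\item Geiss, Leclerc and Schr\"oer \cite{GLS} describe twists through syzygies in Frobenius categories; see Fei \cite{Fei} for a recent general form.
\end{itemize}
Several of these results are more general than Theorem \ref{main}. For Theorem \ref{main} itself none of this machinery is needed. We also do without the cluster structure of the Grassmannian, frozen variables, $F$-polynomials and sign-coherence. The birationality of $\psi$ is proved along the way.

\subsection{Structure of the Paper}

\begin{itemize}
\item Section \ref{section2} mutates $\tri$ into a chessboard quiver.
\item Section \ref{section3} recalls the definitions, identifies the $Y$-system with mutations of the chessboard quiver, and computes its leading terms for $m$ steps.
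\item Section \ref{section4} solves the $Y$-system by cross-ratios and constructs $\psi$.
\item Section \ref{section5} computes the action of $H$ on the cross-ratios and proves Theorem \ref{main}.
\end{itemize}

\subsection{Acknowledgement of Sources}

The ingredients have precedents, although we prove all of them here. Section \ref{section4} is due to Volkov \cite{Vol}. That the leading terms of the $Y$-system evolve separately in each column is Nakanishi's factorization property \cite[Proposition 3.2]{Nak}, and the resulting maximal green sequence goes back to Keller \cite{Kel}; see also \cite{Chi}. Proposition \ref{duality} is a cross-ratio counterpart of the formula in \cite[Section 3]{MS} for twists of minors with two intervals of columns, and of the fact that projective duality reflects a frieze \cite[Proposition 4.4.4]{MOST}. The cluster nature of projective duality was already argued in \cite{GGSVV}. Height functions are a standard tool for the octahedron recurrence \cite{Spe}. Our contribution is to run the whole argument in Volkov's coordinates, where the two essential steps reduce to the formulas \eqref{wave} and \eqref{annihilator}.

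\section{Combinatorics of Quivers on a Grid}\label{section2}

Quivers have no loops or $2$-cycles. To \emph{mutate} a quiver at $v$, add an arrow $u\to w$ for each path $u\to v\to w$, reverse the arrows at $v$, and cancel $2$-cycles.

We view $I$ as a grid, in which $(i,j)$ has \emph{horizontal} neighbors $(i,j\pm1)$ and \emph{vertical} neighbors $(i\pm1,j)$, as far as these lie in $I$. The sign $\equiv$ denotes congruence modulo $2$.

\begin{defn}
A \emph{height function} is a map $\tau:I\to\mathbb{Z}$ with $\tau(i,j)\equiv i+j$ whose values at neighboring vertices differ by $1$. Its quiver $Q_\tau$ is obtained by orienting each horizontal edge towards its higher end and each vertical edge towards its lower end. In each unit square on which $\tau$ takes three values we also add a diagonal, from the horizontal neighbor of the lowest corner to its vertical neighbor.
\end{defn}

Thus, up to reflections, a unit square with a lowest corner $v$ looks like one of the following.
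\[
\xymatrix{v\ar[r] & w\ar[d]\\ u\ar[u] & z\ar[l]}\quad \tau(z)=\tau(v)
\qquad\qquad\qquad
\xymatrix{v\ar[r] & w\ar[dl]\\ u\ar[u]\ar[r] & z\ar[u]}\quad \tau(z)=\tau(v)+2
\]
The height function $i-j$ gives the quiver $\tri$. For $t\in\mathbb{Z}$ let $\tau_t$ be the height function with values in $\{t,t+1\}$. We call $Q(t):=Q_{\tau_t}$ a \emph{chessboard quiver}.

\begin{lem}\label{raise}
Let $v$ be a local minimum of $\tau$. Then $v$ has one arrow to each horizontal neighbor, one arrow from each vertical neighbor, and no other arrows. Mutation at $v$ turns $Q_\tau$ into $Q_{\tau'}$, where $\tau'$ is obtained by raising $\tau(v)$ by $2$.
\end{lem}
\begin{proof}
The vertex $v$ is a lowest corner of every unit square containing it, so no diagonal meets $v$. This gives the first claim. Mutation reverses the arrows at $v$ and adds one arrow $u\to w$ in each of these squares. In the left picture this creates the diagonal required by $\tau'$, whose lowest corner is $z$. In the right picture it cancels the diagonal, and $\tau'$ takes only two values on the square.
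\end{proof}

\begin{cor}\label{equivalent}
Every $Q(t)$ is mutation equivalent to $\tri$.
\end{cor}
\begin{proof}
Start from $\tau=i-j$ and raise a global minimum as long as $\max\tau-\min\tau\geq2$. The maximum is unchanged and the sum of the values grows, so the process ends at some $\tau_t$. Finally, for any $t$, raising all vertices of height $t$ turns $\tau_t$ into $\tau_{t+1}$.
\end{proof}

\section{Cluster Theory and the \texorpdfstring{$Y$}{Y}-System}\label{section3}

\subsection{Review of Definitions}

Our conventions agree with \cite{FG} and \cite[Section 3]{Wen}. A \emph{seed} in a field $K\supset\mathbb{C}$ is a quiver $Q$ together with algebraically independent generators $X_v$ of $K$ over $\mathbb{C}$, one for each vertex. Its \emph{mutation} at $v$ multiplies $X_u$ by $1+X_v$ for each arrow $v\to u$, divides $X_u$ by $1+X_v^{-1}$ for each arrow $u\to v$, and then inverts $X_v$ and mutates $Q$. The \emph{cluster Poisson variety} $\mathcal{X}_Q$ is glued from the coordinate tori of all seeds obtained by iterated mutation. Its function field is $K$, and up to isomorphism it depends only on the mutation class of $Q$.

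If two seeds $(Q,X)$ and $(Q',X')$ are related by mutations and $\sigma:Q\to Q'$ is an isomorphism of quivers, then $X_v\mapsto X'_{\sigma(v)}$ is the pull-back by an automorphism of $\mathcal{X}_Q$. Such automorphisms are the \emph{cluster transformations}.

\begin{defn}[{\cite[Section 3.5]{Wen}}]\label{dt}
A \emph{cluster Donaldson-Thomas transformation} is a cluster transformation $\dt$ such that, in some seed,
\[
\ord_{X_u}\dt^*(X_v)=-\delta_{uv}\qquad\text{for all vertices $u,v$}.
\]
Here $\ord_{X_u}$ is the order of vanishing along $X_u=0$. In other words, the $c$-matrix of $\dt$ is $-\Id$.
\end{defn}

Such a transformation is unique and satisfies the condition in every seed \cite[Section 3]{GS}. This justifies the notation $\dt$, but the proof of Theorem \ref{main} does not use it.

\subsection{The \texorpdfstring{$Y$}{Y}-System as a Sequence of Mutations}

A \emph{solution of the $Y$-system} is a family of elements $Y_{ij}(t)\in K\setminus\{0,-1\}$, indexed by $(i,j)\in I$ and $t\equiv i+j$, such that
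\begin{equation}\label{Y}
Y_{ij}(t-1)\,Y_{ij}(t+1)=\frac{\bigl(1+Y_{i,j-1}(t)\bigr)\bigl(1+Y_{i,j+1}(t)\bigr)}{\bigl(1+Y_{i-1,j}(t)^{-1}\bigr)\bigl(1+Y_{i+1,j}(t)^{-1}\bigr)}\qquad (t\not\equiv i+j),
\end{equation}
where factors with an index outside $I$ are omitted. Given a solution, put
\[
X_{ij}(t)=\begin{cases}Y_{ij}(t)&\text{if $t\equiv i+j$,}\\ Y_{ij}(t-1)^{-1}&\text{otherwise,}\end{cases}
\qquad\quad x_{ij}=X_{ij}(0),\qquad\quad \Sigma(t)=\bigl(Q(t),X(t)\bigr).
\]
For the rest of this section we fix a solution for which $\Sigma(0)$ is a seed in $K$.

\begin{prop}\label{belt}
All $\Sigma(t)$, $t\in\mathbb{Z}$, are seeds, and they are related by mutations.
\end{prop}
\begin{proof}
Mutate $\Sigma(t)$ once at each vertex $v$ with $\tau_t(v)=t$. No two of these are neighbors, so each is a local minimum when its turn comes, and by Lemma \ref{raise} the quiver becomes $Q(t+1)$. The mutation at $v$ inverts $Y_v(t)$, multiplies the variables at its horizontal neighbors by $1+Y_v(t)$, and divides those at its vertical neighbors by $1+Y_v(t)^{-1}$. At any other vertex $u$, the variable $Y_u(t-1)^{-1}$ is therefore multiplied by the right side of \eqref{Y} and becomes $Y_u(t+1)$. The result is $\Sigma(t+1)$. Since mutations are invertible, the claim follows for all $t$.
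\end{proof}

\subsection{Leading Terms}

Write $f\sim g$ if $f/g$ is a quotient of two polynomials in the $x_{ij}$ with constant term $1$. This relation respects products and quotients, and it preserves every $\ord_{x_{ij}}$.

\begin{prop}\label{leading}
If $t\in\{-1,0\}$ and $t\equiv i+j$, then $Y_{m-i,j}(t+m)\sim Y_{ij}(t)^{-1}$.
\end{prop}
\begin{proof}
Put $M_j(r)=x_{1j}x_{2j}\cdots x_{rj}$ for $0\le r\le m-1$, and extend this to all $r\in\mathbb{Z}$ by $M_j(r)=M_j(-1-r)=M_j(r+2m)$. For $0\le i\le m$ and $t\in\mathbb{Z}$ define
\begin{equation}\label{wave}
y_{ij}(t)=\frac{M_j(t+i)}{M_j(t-i)}.
\end{equation}
This is d'Alembert's solution of the wave equation with fixed ends, written multiplicatively. It has the following properties:
\begin{enumerate}
\item $y_{ij}(0)=x_{ij}$ and $y_{ij}(-1)=x_{ij}^{-1}$ for $0<i<m$;
\item $y_{ij}(t-1)\,y_{ij}(t+1)=y_{i-1,j}(t)\,y_{i+1,j}(t)$ for $0<i<m$, and $y_{0j}(t)=y_{mj}(t)=1$;
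\item $y_{m-i,j}(t+m)=y_{ij}(t)^{-1}$;
\item if $0<i<m$ and $0\le t<m$, then $y_{ij}(t)$ is a non-empty product of variables $x_{rj}$.
\end{enumerate}
The first three are immediate from \eqref{wave}. In (4) we have $y_{ij}(t)=M_j(p)/M_j(q)$, where
\[
p=\min(t+i,\;2m-1-t-i)\qquad\text{and}\qquad q=\max(t-i,\;i-t-1)
\]
lie between $0$ and $m-1$. Each entry of the minimum exceeds each entry of the maximum, so $p>q$.

We claim that $Y_{ij}(t)\sim y_{ij}(t)$ for $-1\le t\le m$ and $t\equiv i+j$. For $t=-1,0$ this is (1). Suppose it holds at times $t-1$ and $t$, where $0\le t<m$. By (4), every $Y_v(t)$ satisfies
\[
1+Y_v(t)\sim1\qquad\text{and}\qquad \bigl(1+Y_v(t)^{-1}\bigr)^{-1}\sim y_v(t).
\]
Hence \eqref{Y} and (2) give
\[
Y_{ij}(t+1)\sim\frac{y_{i-1,j}(t)\,y_{i+1,j}(t)}{y_{ij}(t-1)}=y_{ij}(t+1).
\]
This proves the claim, and the proposition follows from (3).
\end{proof}

\section{Configuration Space and Cross-Ratios}\label{section4}

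From now on $K$ is the function field of $\conf$. In a generic configuration the lines $l_1,\dots,l_{m+1}$ are carried to the standard projective frame by a unique element of $\PGL(V)$. So $K$ is the function field of $(\mathbb{P}^{m-1})^{k-1}$, which parametrizes the remaining lines, and its transcendence degree is $|I|$.

\subsection{Volkov's Solution}

Choose non-zero vectors $\bv_a\in l_a$ with $\bv_{a+n}=(-1)^{m-1}\bv_a$. For a set $S$ of integers $s_1<\dots<s_m<s_1+n$ put $\Delta_S=\det(\bv_{s_1},\dots,\bv_{s_m})$. It is generically non-zero, and by our choice of sign it depends only on $S$ modulo $n$. We write $[a,b)=\{a,\dots,b-1\}$. For $0\le i\le m$, $0\le j\le k$ and $t\not\equiv i+j$, define
\[
\Delta_{ij}(t)=\Delta_{[s,\,s+i)\,\cup\,[s+i+j,\,s+j+m)},\qquad s=\frac{t+1-i-j}{2}.
\]
That is, starting from $\bv_s$ we take $i$ vectors, skip $j$, and take $m-i$ more.

To $(i,j)\in I$ and $t\equiv i+j$ we attach the integers
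\begin{equation}\label{abcd}
a=\frac{t-i-j}{2},\qquad b=a+i,\qquad c=b+j,\qquad d=c+m-i.
\end{equation}
They satisfy $a<b<c<d<a+n$ and $t=a+c$. Let $J=[a+1,b)\cup[c+1,d)$, and abbreviate $J\cup\{a,c\}$ to $Jac$, and so on. Then
\begin{align*}
\Delta_{ij}(t-1)&=\Delta_{Jac}, & \Delta_{i+1,j}(t)&=\Delta_{Jab}, & \Delta_{i,j+1}(t)&=\Delta_{Jad},\\
\Delta_{ij}(t+1)&=\Delta_{Jbd}, & \Delta_{i-1,j}(t)&=\Delta_{Jcd}, & \Delta_{i,j-1}(t)&=\Delta_{Jbc}.
\end{align*}
It follows that the three ratios
\[
Y_{ij}(t)=\frac{\Delta_{i,j-1}(t)\,\Delta_{i,j+1}(t)}{\Delta_{i-1,j}(t)\,\Delta_{i+1,j}(t)},\quad
U_{ij}(t)=\frac{\Delta_{ij}(t-1)\,\Delta_{ij}(t+1)}{\Delta_{i-1,j}(t)\,\Delta_{i+1,j}(t)},\quad
W_{ij}(t)=\frac{\Delta_{ij}(t-1)\,\Delta_{ij}(t+1)}{\Delta_{i,j-1}(t)\,\Delta_{i,j+1}(t)}
\]
are invariant under $\mathrm{GL}(V)$ and under rescaling the vectors, so they are non-zero elements of $K$. The Pl\"ucker relation $\Delta_{Jac}\Delta_{Jbd}=\Delta_{Jab}\Delta_{Jcd}+\Delta_{Jad}\Delta_{Jbc}$ says that
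\begin{equation}\label{plucker}
U_{ij}(t)=1+Y_{ij}(t)\qquad\text{and}\qquad W_{ij}(t)=1+Y_{ij}(t)^{-1}.
\end{equation}

\begin{prop}[Volkov]\label{solution}
The functions $Y_{ij}(t)$ form a solution of the $Y$-system.
\end{prop}
\begin{proof}
The formula for $U_{ij}(t)$ also makes sense for $j=0,k$, and the formula for $W_{ij}(t)$ for $i=0,m$. On the sides $j=0$, $j=k$, $i=0$, $i=m$, the columns of $\Delta_{ij}(t)$ form a single interval modulo $n$, which depends only on $t-i$, $t+i$, $t+j$, $t-j$ respectively. So these additional ratios all equal $1$.

Now let $(i,j)\in I$ and $t\not\equiv i+j$, and let $P$ be the product of the four minors $\Delta_{i\pm1,j\pm1}(t)$. Then
\[
Y_{ij}(t-1)\,Y_{ij}(t+1)
=\frac{\prod_\pm\Delta_{i,j\pm1}(t-1)\,\Delta_{i,j\pm1}(t+1)}{\prod_\pm\Delta_{i\pm1,j}(t-1)\,\Delta_{i\pm1,j}(t+1)}
=\frac{U_{i,j-1}(t)\,U_{i,j+1}(t)\,P}{W_{i-1,j}(t)\,W_{i+1,j}(t)\,P}.
\]
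By \eqref{plucker} this is \eqref{Y}.
\end{proof}

\subsection{The Birational Equivalence}

\begin{prop}\label{seed}
For this solution, $\Sigma(0)$ is a seed in $K$.
\end{prop}
\begin{proof}
Take a generic configuration and let $1\le a\le k-1$. Scale the vectors so that $\bv_a=\sum_{r=1}^m\bv_{a+r}$, and write $\bv_{a+m+1}=\sum_{r=1}^m q_r\bv_{a+r}$. Take $j=1$ and $t=2a+i+1$ in \eqref{abcd}. In the basis $\bv_{a+1},\dots,\bv_{a+m}$ we read off $\Delta_{Jac}/\Delta_{Jab}=-1$ and $\Delta_{Jbd}/\Delta_{Jcd}=-q_{i+1}/q_i$. Therefore
\[
q_{i+1}/q_i=1+Y_{i1}(2a+i+1)\qquad(0<i<m).
\]
So $l_{a+m+1}$ is a rational function of $l_a,\dots,l_{a+m}$ and the $Y$'s. Starting from the standard frame $l_1,\dots,l_{m+1}$ we recover all the lines in turn, and hence the $Y_{ij}(t)$ generate $K$. By \eqref{Y}, used forwards and backwards in time, so do the $x_{ij}$. Their number is the transcendence degree of $K$, so they are algebraically independent.
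\end{proof}

By Corollary \ref{equivalent}, the seed $\Sigma(0)$ identifies $K$ with the function field of $\mathcal{X}_{\tri}$. This defines the birational equivalence $\psi:\conf\dashrightarrow\mathcal{X}_{\tri}$.

\section{The Hyperplane Map as a Cluster Donaldson-Thomas Transformation}\label{section5}

\subsection{Action of the Hyperplane Map on Cross-Ratios}

For a configuration $(l_a)$ put $L[a,b)=l_a+\dots+l_{b-1}$. Its image under $H$ consists of the lines $l'_a=L[a+1,a+m)^\perp\subset V^*$, and we put $L'[a,b)=l'_a+\dots+l'_{b-1}$.

\begin{lem}\label{flags}
If $a\le b\le a+m$, then $L'[a,b)=L[b,a+m)^\perp$. Consequently $H$ is an automorphism of $\conf$ with $H^2=\rho^m$.
\end{lem}
\begin{proof}
Let $\xi_r$ span $l'_r$. Then $\xi_r(\bv_s)=0$ for $r<s<r+m$, while $\xi_r(\bv_r)\ne0$. So the matrix $\bigl(\xi_r(\bv_s)\bigr)_{r,s\in[a,a+m)}$ is triangular and invertible. Thus $\xi_a,\dots,\xi_{b-1}$ are independent and vanish on $L[b,a+m)$, and the formula follows by comparing dimensions.

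The case $b=a+m$ shows that $H$ maps $\conf$ to itself. The $a$th line of the image under $H^2$ is $L'[a+1,a+m)^\perp=l_{a+m}$. So $H^2=\rho^m$, which is invertible.
\end{proof}

Let $E_0,E_1\subset V$ have dimension $i$ and $F_0,F_1\subset V$ dimension $m-i$, with each $E_r$ complementary to each $F_s$. Choose generators $e_r$ and $f_s$ of their top exterior powers. The \emph{cross-ratio}
\[
[E_0,E_1;F_0,F_1]=\frac{\det(e_0\wedge f_0)\,\det(e_1\wedge f_1)}{\det(e_0\wedge f_1)\,\det(e_1\wedge f_0)}
\]
depends neither on these generators nor on the volume form $\det$. It satisfies
\begin{equation}\label{annihilator}
[E_0^\perp,E_1^\perp;F_0^\perp,F_1^\perp]=[E_0,E_1;F_0,F_1].
\end{equation}
Indeed, define $*:\bigwedge^rV\to\bigwedge^{m-r}V^*$ by $\langle *e,f\rangle=\det(e\wedge f)$. It carries the top exterior power of a subspace to that of its annihilator. Moreover $\det(*e\wedge *f)=\det(e\wedge f)$ for the dual volume form on $V^*$, as one sees on wedges of standard basis vectors.

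\begin{prop}\label{duality}
$H^*Y_{ij}(t)=Y_{m-i,j}(t+m)$.
\end{prop}
\begin{proof}
By \eqref{plucker} it suffices to prove the same formula for $W$. With $a,b,c,d$ as in \eqref{abcd},
\[
W_{ij}(t)=\frac{\Delta_{Jac}\Delta_{Jbd}}{\Delta_{Jad}\Delta_{Jbc}}
=\Bigl[L[a,b),\,L[a+1,b+1);\;L[c,d),\,L[c+1,d+1)\Bigr].
\]
Pulling back by $H$ replaces $L$ by $L'$. By Lemma \ref{flags} and \eqref{annihilator}, this has the same effect as keeping $L$ and replacing $(a,b,c,d)$ by $(b,\,a+m,\,d,\,c+m)$. These are the integers that \eqref{abcd} attaches to the vertex $(m-i,j)$ at time $b+d=t+m$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $H$ alone are in Lemma \ref{flags}, and $\psi$ was constructed in Section \ref{section4}. Let $\sigma(i,j)=(m-i,j)$. This reflection preserves horizontal and vertical edges and satisfies $\tau_m\circ\sigma=\tau_0+m$, so it is an isomorphism $Q(0)\to Q(m)$. Propositions \ref{duality} and \ref{leading}, applied at $t=0$ and $t=-1$, give
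\[
H^*x_v=X_{\sigma(v)}(m)\sim x_v^{-1}\qquad(v\in I).
\]
By Proposition \ref{belt}, the equality says that $\psi\circ H\circ\psi^{-1}$ is a cluster transformation. The relation $\sim$ gives $\ord_{x_u}H^*x_v=-\delta_{uv}$, which is the condition of Definition \ref{dt}.
\end{proof}

\begin{exmp}
Let $(m,n)=(3,5)$, and write $x=x_{11}$ and $z=x_{21}$. Starting from $Y_{21}(-1)=z^{-1}$ and $Y_{11}(0)=x$, the recurrence \eqref{Y} gives
\[
Y_{21}(1)=\frac{xz}{1+x},\qquad Y_{11}(2)=\frac{z}{1+x+xz},\qquad Y_{21}(3)=\frac1{x(1+z)}.
\]
Hence $\dt^*x=x^{-1}(1+z)^{-1}$ and $\dt^*z=z^{-1}(1+x+xz)$.
\end{exmp}

\subsection{Comparison with Weng's Conventions}

The version $\DT$ in \cite[Section 3.5]{Wen} is characterized by the condition of Definition \ref{dt} with the degree $\deg_{X_u}$ in place of $\ord_{X_u}$. Weng realizes it by the map $\Xi$ whose $a$th line is $h_{[a+1-m,a-1]}$. By Lemma \ref{flags}, $\Xi=\rho^{-m}\circ H=H^{-1}$.

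\begin{cor}\label{DT}
The cluster transformation $\psi\circ\Xi\circ\psi^{-1}=\dt^{-1}$ is $\DT$.
\end{cor}
\begin{proof}
The family $Y_{ij}(-1-t)$ solves \eqref{Y} on the opposite parity class, with the initial values $x_{ij}^{-1}$ in place of $x_{ij}$. The proof of Proposition \ref{leading} works for either class. Thus, with $\sim$ now taken in the variables $x_{ij}^{-1}$, we have $\Xi^*Y_{ij}(t)=Y_{m-i,j}(t-m)\sim Y_{ij}(t)^{-1}$ for $t\in\{-1,0\}$. So $\deg_{x_u}\Xi^*x_v=-\delta_{uv}$.
\end{proof}

\begin{rmk}\label{indices}
In \cite[Section 5.4]{Wen} the map $H$ is defined as $\iota\circ\Xi\circ\iota$, where $\iota$ replaces $l_a$ by $l_{m+1-a}$. The $a$th line of $\Xi\circ\iota$ is $h_{[m+2-a,2m-a]}$, so that of $\iota\circ\Xi\circ\iota$ is $h_{[a+1,a+m-1]}$, as in \eqref{H}. The formula displayed there and in the introduction of the arXiv text begins with $h_{[4-m,2]}$ instead, and describes $H_0=\rho^{2-m}\circ H$. For this map Theorem \ref{main} gives
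\[
(\psi\circ\rho^{m-2})\circ H_0=\dt\circ\psi,
\]
so the square still commutes, with vertical birational equivalences that differ by a rotation. They cannot in general be chosen equal. For $(m,n)=(4,7)$ we have $H_0^2=\rho^{4-m}=\Id$, whereas $\dt^2$ is conjugate to $\rho^4$, which has order $7$.
\end{rmk}

\begin{rmk}
Although the proof does not need it, our $\psi$ is the map of the same name in \cite{Wen}, up to a rotation, which commutes with $H$. Label each $v\in I$ by the minor $\Delta_v(\tau(v)-1)$. For $\tau=i-j+2k+2$ these are the labels of the interior faces of the honeycomb graph in \cite[Section 5.2]{Wen}. A local minimum $v$ has a label $Jac$, and each of $Jab$, $Jbc$, $Jcd$, $Jad$ labels a neighbor of $v$ or a boundary face. In this situation the face $Jac$ is a square surrounded by those four faces \cite{OPS}. So raising $v$ is a square move, and the cluster Poisson coordinate of that face before the move is $Y_v(\tau(v))$.
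\end{rmk}

\end{document}
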